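\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\arrows}{\rightrightarrows}
\newcommand{\VB}{\mathcal{VB}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\ttt}{\tilde{t}}
\newcommand{\tu}{\tilde{1}}
\newcommand{\tz}{\tilde{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[2]{\langle #1 \mid #2 \rangle}

\begin{document}
\title{$\VB$-groupoids, representations up to homotopy, and division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gracia-Saz and Mehta proved that $\VB$-groupoids over a Lie groupoid $G$ are the same, up to isomorphism, as $2$-term representations up to homotopy of $G$. We give a short, self-contained proof in which a $\VB$-groupoid is described by its division map. Before any axioms are imposed, a candidate for the division map and a candidate for the differential are the same data, and the square of the differential is $(u/w)/(v/w)-u/v$.

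The argument uses neither the dual $\VB$-groupoid nor the structure equations of a representation up to homotopy. It also yields the description of gauge equivalence by horizontal lifts, the canonical cochain complex, and the equivalence of categories due to del Hoyo and Ortiz.
\end{abstract}

\maketitle

%====
\section{Introduction}

Suppose that each element $g$ of a Lie group $G$ is assigned, smoothly, an endomorphism $\Delta_g$ of a vector space $C$, with $\Delta_1=\id$. Whether or not $\Delta$ is a representation, we can write down the operation on $C\times G$ that would be division in the semidirect product:
\[ (a,g)/(b,k) = (a-\Delta_{gk^{-1}}b,\; gk^{-1}). \]
We can also write down the would-be coboundary of a $1$-cochain. If the cochain is viewed as a section $X$ of $C\times G\to G$, then its coboundary at $(g,k)$ is, up to sign, $X(gk)/X(k)-X(g)$. So the division and the coboundary operator are given by one formula. The operator squares to zero exactly when
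\begin{equation}\label{eq:intro}
(u/w)/(v/w)=u/v,
\end{equation}
and this is the associative law, expressed by division.

Our purpose is to show that this observation proves the main theorem of Gracia-Saz and Mehta \cite{gsm}. The theorem compares two kinds of objects over a Lie groupoid $G$: the $\VB$-groupoids of Pradines \cite{pradines, mackenzie}, and the $2$-term representations up to homotopy of Arias Abad and Crainic \cite{ac}. It says that a representation up to homotopy amounts to a $\VB$-groupoid with a horizontal lift, that changes of lift are the gauge transformations, and hence that the two kinds of objects have the same isomorphism classes \cite[\S5.3, Theorem 6.1, Corollary 6.2]{gsm}.

The proof in \cite{gsm} begins by translating the equation $\cD^2=0$ into four structure equations. In one direction, the axioms of a semidirect product groupoid have to be checked against these equations. In the other, $\cD$ is obtained from a subcomplex of the cochains of the dual $\VB$-groupoid, and its components are found by computing with the duality pairing. Del Hoyo and Ortiz \cite[Theorem 2.7]{dho} interpreted the result as a Grothendieck correspondence and strengthened it to an equivalence of categories, using four more equations for morphisms. The correspondence has since been related to weak representations \cite{wolbert} and to pseudofunctors \cite{dhs}, and extended to simplicial vector bundles \cite{dht}. Recently, Obster \cite{obster} formulated it as the functor that sends a $\VB$-groupoid to its complex of projectable cochains, and related it to fat extensions.

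The work closest to ours in method is that of Crainic, Mestre, and Struchiner \cite{cms}. They define the deformation complex of $G$ using division in $TG$, and they deduce from \eqref{eq:intro} that its differential squares to zero \cite[Definition 2.1, Lemma 2.2]{cms}. In their appendix they also axiomatize groupoids by source and division. Our formula for the differential, and that implication, are theirs.

What we add is that the implication can be reversed, and that nothing more is then needed. We show that \emph{every} operator satisfying the Leibniz rule is given by their formula, for a unique ``quasi-division'' on which no axioms are imposed. (Compare Vaintrob's description of Lie algebroids as square-zero derivations \cite{vaintrob}.) A single calculation in degree $0$ then gives both directions of the correspondence, and a second, shorter one handles morphisms. There is no dual groupoid, no system of structure equations, and no semidirect product formula to verify. The statements we prove are those of \cite{gsm, dho}; our contribution is the proof. It relies only on elementary facts about vector bundles and real-valued groupoid cochains. We do not revisit the classification of regular $\VB$-groupoids, which is obtained in \cite{gsm} as an application.

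\subsection*{Structure of the paper}
\begin{itemize}
\item In \S\ref{sec:cochains}, we set up notation and view the cochains of a $2$-term graded vector bundle as maps into a single vector bundle over $G$.
\item In \S\ref{sec:vb}, we describe $\VB$-groupoids with horizontal lifts as flat, unital quasi-divisions.
\item The main argument is in \S\ref{sec:main}, where quasi-divisions are identified with Leibniz operators.
\item In \S\ref{sec:moduli}, we deduce the correspondence (Theorems \ref{thm:lift} and \ref{thm:gauge}, Corollary \ref{cor:main}) and obtain the canonical complex.
\item Appendix \ref{app}, which is not used in the proof, compares our formulas with those of \cite{gsm}.
\end{itemize}

%====
\section{Groupoid cochains and representations up to homotopy}\label{sec:cochains}

This section recalls the definitions from \cite{ac, gsm} in a notation that keeps track of vertices. Manifolds are Hausdorff and second countable. We fix a Lie groupoid $G\arrows M$, and all morphisms cover the identity of $G$ or $M$.

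\subsection{Cochains}
A \emph{$q$-simplex} is a composable string $(g_1,\dots,g_q)\in G^{(q)}$, where $G^{(0)}=M$. It has vertices $x_0=t(g_1)$ and $x_i=s(g_i)$, and edges $g_{ij}=g_{i+1}\cdots g_j:x_j\to x_i$ for $i\le j$, with $g_{ii}=1_{x_i}$. Any $q$ arrows with a common source are the edges $g_{0q},\dots,g_{q-1,q}$ of a unique $q$-simplex. For a map $f$ defined on $G^{(k)}$ and indices $i_0\le\dots\le i_k$, we write
\[ f_{i_0\dots i_k}=f(g_{i_0i_1},\dots,g_{i_{k-1}i_k}), \]
which means $f(x_{i_0})$ when $k=0$. The fiber at $x_i$ of a vector bundle $F\to M$ is denoted $F_i$.

Let $C^q(G;F)$ be the space of smooth maps $\omega$ on $G^{(q)}$ with $\omega_{0\dots q}\in F_0$, and let $C^q(G)=C^\infty(G^{(q)})$. For $\omega\in C^p(G;F)$ and $f\in C^q(G)$, put
\[
(\omega\star f)_{0\dots p+q}=\omega_{0\dots p}\,f_{p\dots p+q},
\qquad
(\delta f)_{0\dots q+1}=\sum_{i=0}^{q+1}(-1)^i f_{0\dots\hat{\imath}\dots q+1}.
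\]
Then $(C(G),\star,\delta)$ is a differential graded algebra, and $C(G;F)$ is a right $C(G)$-module. A cochain is \emph{normalized} if it vanishes whenever an index is repeated, that is, whenever some $g_i$ is a unit. Both $\star$ and $\delta$ preserve normalized cochains. We write $\one\in C^1(G)$ for the constant function $1$.

\subsection{Module maps}
Since $F$ is a summand of a trivial bundle, there are finitely many sections $b_a$ of $F$ and $\theta^a$ of $F^*$ with $\sum_a b_a\theta^a=\id_F$. Every cochain can therefore be written as
\begin{equation}\label{eq:gen}
\omega=\sum_a b_a\star\theta^a(\omega),
\end{equation}
and the scalar cochains $\theta^a(\omega)$ are normalized if $\omega$ is. This gives a quick proof of the following fact (cf.\ \cite[Lemma 3.10]{ac}).

\begin{lemma}\label{lem:kernel}
A $C(G)$-module map $K:C^\bullet(G;F)\to C^{\bullet+k}(G;F')$ is zero if $k<0$. For $k\ge0$, such maps are exactly those of the form
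\[ (K\omega)_{0\dots k+q}=\kappa_{0\dots k}\,\omega_{k\dots k+q}, \]
where the \emph{kernel} $\kappa_{0\dots k}:F_k\to F'_0$ is a smooth family of linear maps, uniquely determined by $K$.
\end{lemma}
\begin{proof}
The formula defines a module map, whose values on sections of $F$ determine $\kappa$. Conversely, $K\omega=\sum_a Kb_a\star\theta^a(\omega)$ by \eqref{eq:gen}. If $k<0$, then $Kb_a=0$. If $k\geq 0$, take $\kappa_{0\dots k}=\sum_a(Kb_a)_{0\dots k}\,\theta^a_k$.
\end{proof}

\subsection{Representations up to homotopy}
Given vector bundles $E$ and $C$ over $M$, let $\cC=C(G;E\oplus C[1])$ be the graded module with
\[ \cC^p=C^{p+1}(G;C)\oplus C^p(G;E),\qquad p\ge-1. \]
A \emph{Leibniz operator} is a linear operator $\cD$ of degree $1$ on $\cC$ such that
\[ \cD(X\star f)=\cD X\star f+(-1)^pX\star\delta f \qquad (X\in\cC^p,\ f\in C(G)). \]
The difference of two Leibniz operators is a module map. So is the square of a Leibniz operator, since $\delta^2=0$.

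\begin{dfn}
A \emph{representation up to homotopy} of $G$ on $E\oplus C[1]$ is a Leibniz operator $\cD$ that preserves normalized cochains and satisfies $\cD^2=0$. A \emph{morphism} $(\cC,\cD)\to(\cC',\cD')$ is a degree $0$ module map $\Phi$ with $\cD'\Phi=\Phi\cD$.

A \emph{gauge transformation} is a degree $0$ module automorphism $T$ of $\cC$ that preserves normalized cochains and does not change the components in $C^0(G;C)\oplus C^0(G;E)$. The operators $\cD$ and $T\cD T^{-1}$ are called \emph{gauge-equivalent}.
\end{dfn}

In \cite{gsm}, $\cD$ is also required to be continuous. This is automatic, by the explicit formula in Proposition \ref{prop:operator}.

\subsection{Cochains as arrows}\label{sec:arrows}
Consider the vector bundle
\[ V=t^*C\oplus s^*E\to G. \]
Its fiber over $g_{ij}$ is $V_{ij}=C_i\oplus E_j$, and its elements are written $(c,g,e)$, or $(c,e)$ when $g$ is understood. We think of them as arrows, with \emph{source} and \emph{units}
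\begin{equation}\label{eq:su}
\ts(c,g,e)=e,\qquad \tu_e=(0,1_x,e)\quad(e\in E_x).
\end{equation}
For $p\ge0$, we identify $X=(\alpha,\varepsilon)\in\cC^p$ with the map
\[ X_{0\dots p+1}=(\alpha_{0\dots p+1},\,\varepsilon_{1\dots p+1})\in V_{01}. \]
In this way $\cC^p$ becomes the space of smooth maps $X:G^{(p+1)}\to V$ with $X_{0\dots p+1}\in V_{01}$ whose source does not depend on $g_{01}$. The next lemma allows us to do our calculations in degree $0$.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item Every element of $V$ is a value of some $X\in\cC^0$.
\item A module map $K:\cC\to\cC'$, of any degree, that vanishes on $\cC^0$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $X_{01}=(\alpha_0,\varepsilon_1)$ for suitable sections $\alpha$ of $C$ and $\varepsilon$ of $E$. For (2), it suffices by \eqref{eq:gen} to show that $K$ kills such sections. We have $\varepsilon\in\cC^0$ and $\alpha\star\one\in\cC^0$, so $K\varepsilon=0$ and $(K\alpha)\star\one=0$. Since right multiplication by $\one$ is injective, $K\alpha=0$.
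\end{proof}

%====
\section{$\VB$-groupoids and division}\label{sec:vb}

We now express the groupoid structure of a $\VB$-groupoid through the operation $u/v=uv^{-1}$, which is defined for arrows with a common source.

\subsection{Groupoids in terms of division}
In any groupoid, we have
\begin{gather}
(u/w)/(v/w)=u/v, \label{eq:flat}\\
u/\tu_{\ts u}=u,\qquad u/u=\tu_{\ttt u}. \label{eq:unital}
\end{gather}
The converse is well known (see the appendix of \cite{cms}); we include the proof.

\begin{lemma}\label{lem:division}
Let $\ts,\ttt:\Gamma\to E$ and $\tu:E\to\Gamma$ be maps of sets with $\ts\circ\tu=\id$. Suppose that $u/v\in\Gamma$ is defined whenever $\ts u=\ts v$, that $\ts(u/v)=\ttt v$, and that \eqref{eq:flat} and \eqref{eq:unital} hold. Then there is a unique groupoid $\Gamma\arrows E$ with this source, target, unit, and division. Its inverse and product are
\[ w^{-1}=\tu_{\ts w}/w,\qquad uw=u/w^{-1}. \]
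\end{lemma}
\begin{proof}
The formulas are forced. Applying $\ts$ to \eqref{eq:flat} and \eqref{eq:unital} gives $\ttt(v/w)=\ttt v$ and $\ttt\circ\tu=\id$, so inverses and products have the correct sources and targets. Next,
\[ (w^{-1})^{-1}=(w/w)/(\tu/w)=w/\tu=w,\qquad (u/w)w=(u/w)/(\tu/w)=u/\tu=u. \]
Hence $uw^{-1}=u/w$, and replacing $w$ by $w^{-1}$ in the second identity gives $(uw)/w=u$. By \eqref{eq:flat},
\[ ((uv)w)/(vw)=\bigl(((uv)w)/w\bigr)\big/\bigl((vw)/w\bigr)=(uv)/v=u, \]
and multiplying on the right by $vw$ proves associativity. Finally, $\tu w=(w/w)w=w$, $w\tu=(w/\tu)\tu=w$, $ww^{-1}=w/w=\tu$, and $w^{-1}w=(\tu/w)w=\tu$.
\end{proof}

\subsection{Horizontal lifts}\label{sec:lifts}
A \emph{$\VB$-groupoid} over $G$ is a Lie groupoid $\Gamma\arrows E$, together with vector bundle structures $\Gamma\to G$ and $E\to M$, such that the projections form a groupoid morphism, $\ts$ and $\ttt$ are linear, and
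\[ (u+u')(v+v')=uv+u'v' \]
whenever the right side is defined. By this law, a sum of units is idempotent, hence a unit, and $u^{-1}+v^{-1}$ is inverse to $u+v$. Continuous additive maps are linear, so multiplication, unit, and inversion are all fiberwise linear. In particular, the zero vectors satisfy $\tz_g\tz_k=\tz_{gk}$ and $\tz_{1_x}=\tu_{0_x}$. A \emph{morphism} of $\VB$-groupoids is a fiberwise linear morphism of Lie groupoids.

The linear map $\ts_g:\Gamma_g\to E_{s(g)}$ is surjective, because the derivative of the submersion $\ts$ at $\tz_g$ is $T_gs\oplus\ts_g$. Thus the kernels of the $\ts_g$ form a subbundle of $\Gamma$, whose restriction $C$ to the units of $G$ is the \emph{core}. The map $c\mapsto c\cdot\tz_g$ is an isomorphism $C_{t(g)}\to\ker\ts_g$, inverted by right multiplication by $\tz_{g^{-1}}$.

A \emph{horizontal lift} is a bundle map $h:s^*E\to\Gamma$ with $\ts(h_ge)=e$ and $h_{1_x}e=\tu_e$. Horizontal lifts exist. Indeed, $M$ is a closed embedded submanifold of $G$, so a partition of unity gives a metric on $\Gamma$ for which $\tu(E_x)\perp C_x$ for all $x$; now invert $\ts_g$ on $(\ker\ts_g)^\perp$. Each lift determines an isomorphism of vector bundles
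\begin{equation}\label{eq:j}
j_h:V\to\Gamma,\qquad j_h(c,g,e)=c\cdot\tz_g+h_ge.
\end{equation}

\begin{dfn}
A \emph{split $\VB$-groupoid} is a $\VB$-groupoid structure on $V\arrows E$ with source and units \eqref{eq:su}, such that $(c,1_{t(g)},0)\cdot\tz_g=(c,g,0)$.
\end{dfn}

Transporting the structure of $\Gamma$ along $j_h$ gives a split $\VB$-groupoid, which we call $V_h$. Conversely, a split $\VB$-groupoid has core $C$, where $c\in C_x$ is identified with $(c,1_x,0)$. It carries the horizontal lift $h_ge=(0,g,e)$, for which $j_h=\id$.

\subsection{Quasi-divisions}
Two elements of $V$ with a common source can be written as $u=(c_0,e)\in V_{02}$ and $v=(c_1,e)\in V_{12}$ for a unique $2$-simplex.

\begin{dfn}
A \emph{quasi-division} on $V$ is an operation on such pairs of the form
\begin{equation}\label{eq:qd}
u/v=\bigl(c_0-\Delta^C_{01}c_1+\Omega_{012}e,\;\;\partial_1c_1+\Delta^E_{12}e\bigr)\in V_{01},
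\end{equation}
where $\partial_1:C_1\to E_1$, $\Delta^C_{01}:C_1\to C_0$, $\Delta^E_{12}:E_2\to E_1$, and $\Omega_{012}:E_2\to C_0$ are arbitrary linear maps depending smoothly on the indicated simplices.
\end{dfn}

The operation determines the four maps, and it is linear in the pair $(u,v)$. The source of $u/v$ depends only on $v$, and we denote it by $\ttt v$. When $e=0$, the quotient does not involve $g_{12}$, and we denote it by $c_0/c_1\in V_{01}$. In particular,
\begin{equation}\label{eq:zero}
(c_0,g_{02},0)/\tz_{g_{12}}=(c_0,g_{01},0).
\end{equation}
We call a quasi-division \emph{flat} if it satisfies \eqref{eq:flat}, and \emph{unital} if it satisfies \eqref{eq:unital}.

\begin{prop}\label{prop:split}
Passing to the division map is a bijection from split $\VB$-groupoid structures on $V$ to flat, unital quasi-divisions on $V$.
\end{prop}
\begin{proof}
In a split $\VB$-groupoid, division is smooth and linear. For $e=0$, we have
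\[
(c_0,0)/(c_1,0)=(c_0\cdot\tz_{g_{02}})(c_1\cdot\tz_{g_{12}})^{-1}
=c_0\cdot\tz_{g_{01}}\cdot c_1^{-1}
=(c_0,0)+\tz_{g_{01}}\cdot c_1^{-1}.
\]
The last term has source $\ttt c_1$, so it has the form $(-\Delta^C_{01}c_1,\partial_1c_1)$. Similarly, $(0,e)/(0,e)$ has source $\ttt(0,g_{12},e)$, so it has the form $(\Omega_{012}e,\Delta^E_{12}e)$. Adding gives \eqref{eq:qd}, and \eqref{eq:flat}--\eqref{eq:unital} hold in every groupoid.

Conversely, a flat, unital quasi-division comes from a unique groupoid structure, by Lemma \ref{lem:division}. The formulas there show that its structure maps are smooth and linear and cover those of $G$. The source is the composite of the surjective submersions $V\to s^*E\to E$. So we have a $\VB$-groupoid, and it is split by \eqref{eq:zero} with $g_{01}$ a unit.
\end{proof}

%====
\section{Division and representations up to homotopy}\label{sec:main}

Here we identify quasi-divisions with Leibniz operators, and then match the axioms and the morphisms on the two sides.

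\subsection{The operator of a quasi-division}
Given a quasi-division, we define, for $\alpha\in\cC^{-1}$ and $X\in\cC^p$ with $p\ge0$,
\begin{equation}\label{eq:D}
\begin{split}
(\cD\alpha)_{01}&=\alpha_0/\alpha_1,\\
(\cD X)_{0\dots p+2}&=X_{02\dots p+2}\big/X_{12\dots p+2}-\sum_{i=2}^{p+2}(-1)^iX_{0\dots\hat{\imath}\dots p+2}.
\end{split}
\end{equation}

\begin{prop}\label{prop:operator}
Formula \eqref{eq:D} is a bijection from quasi-divisions on $V$ to Leibniz operators on $\cC$.
\end{prop}
\begin{proof}
First take the quasi-division whose four maps are zero. Then \eqref{eq:D} is the operator $\cD_0(\alpha,\varepsilon)=(-d\alpha,d\varepsilon)$, where, for $\omega\in C^q(G;F)$,
\[ (d\omega)_{0\dots q+1}=\sum_{i=1}^{q+1}(-1)^i\omega_{0\dots\hat{\imath}\dots q+1}. \]
On scalar cochains, $d\omega=\delta\omega-\one\star\omega$, so
\[ d(\omega\star f)=d\omega\star f+(-1)^q\omega\star\delta f. \]
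The same holds for $F$-valued $\omega$, because $d$ never omits the vertex $0$ and so commutes with pairing against sections of $F^*$. Hence $\cD_0$ is a Leibniz operator.

It follows that the Leibniz operators are the sums $\cD_0+K$, where $K$ is a module map of degree $1$. Such a $K$ consists of four blocks, $C\to E$, $C\to C$, $E\to E$, and $E\to C$, which raise the cochain degree by $0$, $1$, $1$, and $2$. By Lemma \ref{lem:kernel}, they are given by arbitrary kernels, which we name $\partial$, $-\Delta^C$, $\Delta^E$, and $\Omega$. Thus, for $X=(\alpha,\varepsilon)$,
\[
(KX)_{0\dots p+2}=\bigl(-\Delta^C_{01}\alpha_{1\dots p+2}+\Omega_{012}\varepsilon_{2\dots p+2},\;\;
\partial_1\alpha_{1\dots p+2}+\Delta^E_{12}\varepsilon_{2\dots p+2}\bigr),
\]
with the $\varepsilon$-terms absent if $p=-1$. This is exactly the contribution to \eqref{eq:D} of the four maps in \eqref{eq:qd}.
\end{proof}

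\subsection{Flatness and unitality}

\begin{prop}\label{prop:axioms}
Let $\cD$ be the operator of a quasi-division.
\begin{enumerate}
\item The quasi-division is flat if and only if $\cD^2=0$.
\item It is unital if and only if $\cD$ preserves normalized cochains.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $X\in\cC^0$ and $Y=\cD X$, so that $Y_{ijk}=X_{ik}/X_{jk}-X_{ij}$. On a $3$-simplex, put $u=X_{03}$, $v=X_{13}$, and $w=X_{23}$. By linearity,
\begin{align*}
(\cD^2X)_{0123}&=Y_{023}/Y_{123}-Y_{013}+Y_{012}\\
&=(u/w-X_{02})/(v/w-X_{12})-(u/v-X_{01})+(X_{02}/X_{12}-X_{01})\\
&=(u/w)/(v/w)-u/v.
\end{align*}
If the quasi-division is flat, then the module map $\cD^2$ vanishes on $\cC^0$, and so it is zero by Lemma \ref{lem:test}(2).

For the converse, fix a $3$-simplex and consider $A=(u/w)/(v/w)-u/v$ as a linear function of triples $(u,v,w)\in V_{03}\times V_{13}\times V_{23}$ with a common source. If $w=0$, then $u=(c_0,0)$ and $v=(c_1,0)$, and by \eqref{eq:zero} both terms of $A$ equal $c_0/c_1$. So $A$ depends only on $w$. By Lemma \ref{lem:test}(1), any $w$ is $X_{23}$ for some $X\in\cC^0$, and then $A=(\cD^2X)_{0123}$. Thus $\cD^2=0$ implies flatness.

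(2) By \eqref{eq:gen} and the Leibniz rule, $\cD$ preserves normalized cochains if and only if
\[
(\cD\alpha)_{01}=(\alpha_0-\Delta^C_{01}\alpha_1,\;\partial_1\alpha_1),\qquad
(\cD\varepsilon)_{012}=(\Omega_{012}\varepsilon_2,\;\Delta^E_{12}\varepsilon_2-\varepsilon_1)
\]
are normalized for all sections $\alpha$ of $C$ and $\varepsilon$ of $E$. This says that $\Delta^C_{00}=\id$, $\Delta^E_{11}=\id$, and $\Omega_{001}=\Omega_{011}=0$. These conditions are equivalent to \eqref{eq:unital}, since for $u=(c,e)\in V_{01}$ we have
\[
u/\tu_e=(c+\Omega_{011}e,\;\Delta^E_{11}e),\qquad
u/u=(c-\Delta^C_{00}c+\Omega_{001}e,\;\ttt u).\qedhere
\]
\end{proof}

\subsection{Morphisms}\label{sec:morphisms}
Let $V'$ and $\cC'$ be built from a second pair of bundles $E',C'$. We call a bundle map $\Phi:V\to V'$ \emph{triangular} if it is given on $V_{01}$ by
\[ \Phi(c,e)=(\Phi^C_0c+\mu_{01}e,\;\Phi^E_1e), \]
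where $\Phi^C:C\to C'$ and $\Phi^E:E\to E'$ are bundle maps and $\mu_{01}:E_1\to C'_0$ is a smooth family of linear maps. Every morphism of split $\VB$-groupoids is triangular, because it respects sources and satisfies $\Phi(c\cdot\tz_g)=\Phi(c)\cdot\tz_g$.

By Lemma \ref{lem:kernel}, a degree $0$ module map $\cC\to\cC'$ is given by the same three pieces of data; its fourth block, $C\to E'$, lowers the cochain degree and so vanishes. It acts by $X\mapsto\Phi\circ X$ in degrees $p\ge0$, and by $\Phi^C$ in degree $-1$. We therefore identify triangular maps with degree $0$ module maps. This identification respects composition.

\begin{prop}\label{prop:morphisms}
Let $V$ and $V'$ be split $\VB$-groupoids, with operators $\cD$ and $\cD'$. A triangular map $\Phi$ is a groupoid morphism if and only if $\cD'\Phi=\Phi\cD$.
\end{prop}
\begin{proof}
For $X\in\cC^0$, put $u=X_{02}$ and $v=X_{12}$. Then
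\[ (\cD'\Phi X-\Phi\cD X)_{012}=\Phi u/\Phi v-\Phi(u/v). \]
As a function of arbitrary pairs $(u,v)\in V_{02}\times V_{12}$ with a common source, the right side is linear, and by \eqref{eq:zero} it vanishes when $v=0$. So it depends only on $v$. Since $\cD'\Phi-\Phi\cD$ is a module map, the two parts of Lemma \ref{lem:test} show that it is zero if and only if $\Phi$ preserves division.

Groupoid morphisms preserve division. Conversely, if $\Phi$ preserves division, then $\Phi(uv)/\Phi v=\Phi u$ for composable $u$ and $v$, so $\Phi(uv)=\Phi u\cdot\Phi v$.
\end{proof}

Propositions \ref{prop:split}, \ref{prop:operator}, \ref{prop:axioms}, and \ref{prop:morphisms} combine to give the following.

\begin{thm}\label{thm:split}
Formula \eqref{eq:D} defines an isomorphism from the category of split $\VB$-groupoids over $G$ to the category of $2$-term representations up to homotopy of $G$.
\end{thm}

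%====
\section{Isomorphism classes of $\VB$-groupoids}\label{sec:moduli}

It remains to restate Theorem \ref{thm:split} for $\VB$-groupoids that are not given in split form. If $h$ is a horizontal lift of $\Gamma$, we write $\cD_h$ for the representation up to homotopy corresponding to $V_h$.

\subsection{The correspondence}
Consider pairs $(\Gamma,h)$, where $\Gamma\arrows E$ has core $C$. We identify $(\Gamma,h)$ with $(\Gamma',h')$ if there is an isomorphism $\Gamma\to\Gamma'$ that is the identity on $E$ and $C$ and takes $h$ to $h'$. By \eqref{eq:j}, the only candidate is $j_{h'}j_h^{-1}$, so this happens exactly when $V_h=V_{h'}$. We saw in \S\ref{sec:lifts} that every split $\VB$-groupoid is of the form $V_h$. Theorem \ref{thm:split} therefore gives:

\begin{thm}\label{thm:lift}
The assignment $(\Gamma,h)\mapsto\cD_h$ is a bijection from $\VB$-groupoids $\Gamma\arrows E$ with core $C$, equipped with a horizontal lift, to representations up to homotopy of $G$ on $E\oplus C[1]$.
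\end{thm}

\begin{thm}\label{thm:gauge}
As $h$ runs over the horizontal lifts of a fixed $\VB$-groupoid, $\cD_h$ runs over one entire gauge-equivalence class.
\end{thm}
\begin{proof}
By \S\ref{sec:morphisms}, the gauge transformations are the triangular maps
\[ T_\mu(c,e)=(c+\mu_{01}e,\;e) \]
with $\mu_{00}=0$. Indeed, the condition on $0$-cochain components says that $\Phi^C$ and $\Phi^E$ are identities, and preservation of normalized cochains says that $\mu_{00}=0$.

Fix a lift $h$. The horizontal lifts are exactly the maps $h'_ge=h_ge-(\mu_ge)\cdot\tz_g$ for these same $\mu$, and \eqref{eq:j} gives $j_{h'}T_\mu=j_h$. So $T_\mu:V_h\to V_{h'}$ is an isomorphism of $\VB$-groupoids, and $\cD_{h'}=T_\mu\cD_hT_\mu^{-1}$ by Proposition \ref{prop:morphisms}.
\end{proof}

Every $\VB$-groupoid has a horizontal lift and is thus isomorphic to a split one. From Theorem \ref{thm:split}, we obtain the main results of \cite{gsm} and \cite[\S2]{dho}.

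\begin{cor}\label{cor:main}
The category of $2$-term representations up to homotopy of $G$ is equivalent to the category of $\VB$-groupoids over $G$. In particular, their isomorphism classes are in bijection.
\end{cor}

\begin{remark}
Groupoid morphisms preserve units, so $\mu_{00}=0$ for every morphism in Proposition \ref{prop:morphisms}. Hence it makes no difference whether morphisms of representations up to homotopy are required to preserve normalized cochains.
\end{remark}

\subsection{The canonical complex}
Formula \eqref{eq:D} makes sense in any $\VB$-groupoid $\Gamma$, with no choice of lift. Let $\cC^{-1}(\Gamma)$ be the space of sections of the core. For $p\ge0$, let $\cC^p(\Gamma)$ be the space of smooth maps $X:G^{(p+1)}\to\Gamma$ such that $X_{0\dots p+1}$ lies over $g_{01}$ and has source independent of $g_{01}$. Define $\cD$ by \eqref{eq:D}, with $u/v=uv^{-1}$ and $\alpha_0/\alpha_1=\alpha_0\cdot\tz_{g_{01}}\cdot\alpha_1^{-1}$. Since $j_h$ preserves all the operations involved, \S\ref{sec:arrows} gives the following.

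\begin{cor}\label{cor:complex}
The pair $(\cC(\Gamma),\cD)$ is a cochain complex. For each horizontal lift $h$, the map $j_h$ induces an isomorphism to it from $(C(G;E\oplus C[1]),\cD_h)$.
\end{cor}

\begin{ex}
For $\Gamma=TG$, the core is the Lie algebroid of $G$, and $\cC(TG)$ is the deformation complex of \cite{cms}, up to a shift of degree and signs. It thus computes the cohomology of $G$ with values in the adjoint representation.
\end{ex}

%====
\appendix
\section{Comparison with the usual formulas}\label{app}

We check here that our correspondence is the one constructed in \cite{gsm}.

\subsection{The semidirect product and the structure equations}
The expressions for $\cD\alpha$ and $\cD\varepsilon$ in the proof of Proposition \ref{prop:axioms} show that $\partial$, $\Delta^C$, $\Delta^E$, and $\Omega$ are the components of $\cD$ in the conventions of \cite{gsm}. Solving \eqref{eq:qd} for $u$ gives the product
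\[ (c,g_1,e)\cdot(c',g_2,e')=(c+\Delta^C_{g_1}c'-\Omega_{g_1,g_2}e',\;g_1g_2,\;e'), \]
defined when $e=\partial c'+\Delta^E_{g_2}e'$. This is the semidirect product of \cite{gsm}. As a function of $w\in C_2\oplus E_3$, the defect $A$ in the proof of Proposition \ref{prop:axioms} is the matrix
\[
\begin{pmatrix}
\Delta^C_{01}\Delta^C_{12}-\Delta^C_{02}+\Omega_{012}\partial &
\Omega_{023}-\Omega_{013}+\Omega_{012}\Delta^E_{23}-\Delta^C_{01}\Omega_{123}\\[2pt]
\Delta^E_{12}\partial-\partial\Delta^C_{12} &
\Delta^E_{12}\Delta^E_{23}-\Delta^E_{13}+\partial\Omega_{123}
\end{pmatrix}.
\]
The four structure equations say that its entries vanish.

\subsection{Cochains on the dual}
In \cite[\S5]{gsm}, an element $X\in\cC^p(\Gamma)$ with $p\ge0$ appears as the linear cochain $\varphi(\xi_1,\dots,\xi_{p+1})=\pair{\xi_1}{X_{0\dots p+1}}$ on the dual groupoid $\Gamma^*$, and the differential is minus the coboundary operator of $\Gamma^*$. The product in $\Gamma^*$ is defined by $\pair{\xi\xi'}{uv}=\pair{\xi}{u}+\pair{\xi'}{v}$. The first two terms of the differential of $\varphi$ are therefore
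\[ -\pair{\xi_2}{X_{12\dots p+2}}+\pair{\xi_1\xi_2}{X_{02\dots p+2}}=\pair{\xi_1}{X_{02\dots p+2}/X_{12\dots p+2}}, \]
and the remaining terms agree one by one with those of \eqref{eq:D}. A section $\alpha$ of the core is sent to the cochain $\xi\mapsto\pair{\xi}{\alpha_0\cdot\tz_{g_{01}}+\tz_{g_{01}}\cdot\alpha_1^{-1}}=\pair{\xi}{\alpha_0/\alpha_1}$. So $\cC(\Gamma)$ is the $\VB$-groupoid complex of \cite{gsm}, shifted by one.

\end{document}
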